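\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{pf}{Proof}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\A{{\mathcal A}}
\def\W{{\mathcal W}}
\def\g{{\mathfrak g}}
\def\gl{{\mathfrak{gl}}}
\def\sla{{\mathfrak{sl}}}
\def\p{\partial}
\def\vac{{\mathbf 1}}
\def\gr{\operatorname{gr}}
\def\ad{{\rm ad}}

\begin{document}
\title[Uniqueness of the Matrix-Extended $\W_\infty$-Algebra]
{Uniqueness of the Matrix-Extended $\W_\infty$-Algebra and Rectangular $\W$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every $m\ge 2$ and all but finitely many levels, we show that the $\W_\infty$-algebra with affine $\sla_m$ symmetry
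and an $m\times m$ matrix of generators in each higher weight is determined by associativity,
its level and its central charge.
\end{abstract}
\maketitle

\section{Introduction}

The rectangular $\W$-algebra attached to $\sla_{mN}$ and the nilpotent element with $m$ Jordan blocks of size $N$
contains an affine algebra of $\sla_m$ and an $m\times m$ matrix of fields in each of the weights $2,\dots,N$.
Interpolation in $N$ leads to the matrix-extended $\W_\infty$-algebra, which has such a matrix in every weight $\ge 2$.
It occurs in higher spin gravity \cite{ch:1} and on M5 branes in twisted M-theory \cite{grz:1}.
Creutzig--Hikida \cite{ch:1,ch:2} found that associativity fixes the operator product of the weight two fields in terms
of the level and the central charge, and Eberhardt--Proch\'azka \cite{ep:1} asserted that there is only one
two-parameter algebra with this field content. The evidence for this consists of computations in low weights.
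The purpose of this paper is to prove it.

Fix $m\ge 2$ and put $\g:=\sla_m$. We exclude the finite set of levels
\[
\Sigma_m:=\left\{-m+s/j\ \middle|\ s\in\{0,\ \pm m,\ m\pm2,\ 2m,\ 2m\pm 2\},\ j=1,2,3,4\right\}.
\]
For a graded vertex algebra $V$, let $C_1(V)$ be the span of the derivatives and the normally ordered products of vectors
of positive weight, so that $V_d/C_1(V)_d$ is the space of strong generators of weight $d$. Our main result is the following.

\begin{thm*}[Theorem~\ref{main}]
Let $k\in\CC\setminus\Sigma_m$ and $c\in\CC$. Up to isomorphism, exactly one conformal vertex algebra $V=\W_m(k,c)$
of central charge $c$ satisfies the following conditions$:$
\begin{enumerate}
\item[{\rm (i)}] $V=\bigoplus_{d\ge0}V_d$, $V_0=\CC\vac$, and $V_1\cong\g$ consists of affine currents of level $k$.
\item[{\rm (ii)}] The $\g$-module $V_d/C_1(V)_d$ is $\gl_m$ for $d=2$ and a quotient of $\gl_m$ for $d\ge3$.
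\item[{\rm (iii)}] $V$ is generated by the adjoint isotypic components of $V_1$ and $V_2$.
\item[{\rm (iv)}] $\sum_d(\dim V_d)q^d=\prod_{d\ge1}(1-q^d)^{1-m^2d}$.
\end{enumerate}
Every conformal vertex algebra of central charge $c$ with {\rm (i)}, {\rm (ii)} and {\rm (iii)} is a quotient of $\W_m(k,c)$,
where for $m=2$ we also require {\rm (iv)} modulo $q^5$.
\end{thm*}

The condition (iv) says that there are no relations among the strong generators, with a full matrix of them in each weight $\ge2$.
The proof gives a presentation of $\W_m(k,c)$ by finitely many relations among the fields in (iii).
For very general parameters, simplicity can replace both (iii) and (iv).

\begin{thm*}[Theorem~\ref{generic}]
For each $k$ outside a countable set and all but countably many $c$, the algebra $\W_m(k,c)$ is simple.
If $m\ge3$, it is then the only simple conformal vertex algebra of central charge $c$ with {\rm (i)} and {\rm (ii)}.
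\end{thm*}

We also verify the conditions for rectangular $\W$-algebras (Theorem~\ref{rect}). This yields isomorphisms between simple
rectangular $\W$-algebras with different $N$ (Corollary~\ref{duality}), which are instances of the duality described in \cite{ep:1}.

For $m=1$ the corresponding uniqueness theorem is due to Linshaw \cite{l:1}. Universal algebras of other generating types
are treated in \cite{kl:1,ckl:1,ckl:2,cklss:1}. In those works the Jacobi identities are solved explicitly in low weights
for one generating type, and an induction follows. For general $m$, Gaiotto--Rap\v{c}\'ak--Zhou \cite{grz:1} gave a rigorous
construction of the algebra interpolating the rectangular $\W$-algebras, so the new part of our theorem is the uniqueness
and the presentation. To our knowledge, uniqueness had not been proved for any $m\ge2$.

We filter $V$ by the number of weight two fields and show that the associated graded algebra is governed by a toroidal Lie algebra.
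Such filtrations are familiar from affine Yangians \cite{g:1}, and the Lie algebra computation is of the kind used for
universal central extensions \cite{ka:1}. Deducing free generation from infinitely many known quotients is an idea of \cite{l:1}.
No computer calculation is needed.

\section{Preliminary}

This section fixes the notation and constructs a projection onto affine primary vectors.

Put $(x,y):={\rm tr}(xy)$ and $x\circ y:=xy+yx-\frac2m(x,y)$ for $x,y\in\g$, and let $\{x_i\},\{x^i\}$ be dual bases.
One has $\sum_i[[x,x_i],x^i]=2mx$. The equivariant maps $\Lambda^2\g\to\g$, $S^2\g\to\g$ and $\g\otimes\g\to\CC$ are the multiples
of the bracket, of $\circ$ and of $(\ ,\ )$. The product $\circ$ vanishes for $m=2$.
The Casimir eigenvalue $\omega_\tau$ of an irreducible constituent $\tau$ of $\g\otimes\g$ lies in $\{0,2m,4m-4,4m,4m+4\}$.
We call the trivial and the adjoint representation {\it small}. For $m=2$, $e,h,f$ is the standard basis of $\g$.

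Vertex algebras are defined over a commutative $\CC$-algebra and are graded by non-negative integral weights. We use the formulas
\begin{gather*}
[v_{(i)},w_{(j)}]=\sum_{n\ge0}\binom in(v_{(n)}w)_{(i+j-n)},\qquad
v_{(j)}w=\sum_{n\ge0}\frac{(-1)^{j+n+1}}{n!}\p^n(w_{(j+n)}v),\\
(v_{(-1)}w)_{(j)}=\sum_{n\ge0}\left(v_{(-1-n)}w_{(j+n)}+w_{(j-1-n)}v_{(n)}\right)
\end{gather*}
and the notation $[v{}_\lambda w]=\sum_{n\ge0}\lambda^nv_{(n)}w/n!$, see \cite{k:1}.
If $V$ satisfies (i) and (ii), then ordered monomials in the strong generators span $V$ \cite{kali:1},
so $\dim V_d$ is at most the coefficient of $q^d$ in (iv).

From now on $k\notin\Sigma_m$. In particular $k\ne-m,-m/2,0,\pm1,2$.
Let $V$ contain currents $J^x$ of level $k$, with $\g$ acting locally finitely, and let $L^\g$ be the Sugawara vector. Set
\[
\eta:=2-\frac m{k+m}\neq0,\qquad c':=c-\frac{k(m^2-1)}{k+m}.
\]
A vector is {\it primary} if it is killed by all $J^x_{(j)}$ with $j\ge1$. We write $D:=\sum_{j\ge1}J^\g_{(-j)}V$.
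The word {\it submodule} means a graded submodule over the affine Lie algebra.
The operator $\Theta:=(\text{weight})-L^\g_0$ commutes with the currents. On the submodule generated by a primary vector
of weight $d$ and $\g$-type $\tau$ it is the scalar $\theta(d,\tau):=d-\omega_\tau/(2k+2m)$.

\begin{defn}
Let $d\le4$ and let $\tau$ be a constituent of $\g\otimes\g$. On the $\tau$-isotypic part of $V_d$, define
\[
\pi:=\prod_{0\le d'<d}\ \prod_{\tau'\text{ small}}\frac{\Theta-\theta(d',\tau')}{\theta(d,\tau)-\theta(d',\tau')},
\]
and extend $\pi$ linearly to the sum of these parts. The denominators are non-zero since $k\notin\Sigma_m$.
\end{defn}

\begin{lem}\label{proj}
Let $v\in V_d$ be in the domain of $\pi$ and let $M$ be a submodule.
\begin{enumerate}
\item[{\rm (a)}] $\pi$ commutes with $\g$ and fixes primary vectors. If $v\in M$, then $v-\pi v\in\sum_{j\ge1}J^\g_{(-j)}M$.
\item[{\rm (b)}] If $J^\g_{(j)}v\subset M$ for all $j\ge1$, then $v-\pi v\in M$.
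\item[{\rm (c)}] Suppose that $V_0,\dots,V_{d-1}$ lie in the submodule generated by the primary vectors of small type.
Then $\pi v$ is primary, and $\pi v=0$ if $v\in D$.
\end{enumerate}
\end{lem}
\begin{pf}
On the $\tau$-isotypic part of $V_d$, the operator $1-\pi$ is a polynomial in $\Theta$ divisible by
\[
\Theta-\theta(d,\tau)=-\frac1{k+m}\sum_{j\ge1}\sum_iJ^{x_i}_{(-j)}J^{x^i}_{(j)}.
\]
This gives (a), and (b) follows from (a) applied to $V/M$.
In (c), the numerator of $\pi$ kills $V_0,\dots,V_{d-1}$ and commutes with the currents.
\qed
\end{pf}

Finally, let $\A:=\CC[z,z^{-1},u]$, graded by the degree in $u$. Recall that $r\wedge s\mapsto s\,dr$ identifies the quotient
of $\Lambda^2\A$ by the elements $rs\wedge t+st\wedge r+tr\wedge s$ with $\Omega^1_\A/d\A$ \cite{ka:1}.
In this quotient, for $n+l\ge1$,
\begin{equation}\label{kahler}
u^lz^j\,d(u^nz^i)=\left(i-\frac{n(i+j)}{n+l}\right)u^{n+l}z^{i+j-1}dz.
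\end{equation}

\section{The Uniqueness Theorem}

\begin{thm}\label{main}
Let $k\in\CC\setminus\Sigma_m$ and $c\in\CC$. Up to isomorphism, exactly one conformal vertex algebra $V=\W_m(k,c)$
of central charge $c$ satisfies the following conditions$:$
\begin{enumerate}
\item[{\rm (i)}] $V=\bigoplus_{d\ge0}V_d$, $V_0=\CC\vac$, and $V_1\cong\g$ consists of affine currents of level $k$.
\item[{\rm (ii)}] The $\g$-module $V_d/C_1(V)_d$ is $\gl_m$ for $d=2$ and a quotient of $\gl_m$ for $d\ge3$.
\item[{\rm (iii)}] $V$ is generated by the adjoint isotypic components of $V_1$ and $V_2$.
\item[{\rm (iv)}] $\sum_d(\dim V_d)q^d=\prod_{d\ge1}(1-q^d)^{1-m^2d}$.
\end{enumerate}
Every conformal vertex algebra of central charge $c$ with {\rm (i)}, {\rm (ii)} and {\rm (iii)} is a quotient of $\W_m(k,c)$,
where for $m=2$ we also require {\rm (iv)} modulo $q^5$.
\end{thm}

\begin{rem}
In \cite{ep:1} the currents form $\gl_m$. The extra current has non-zero level and trivial zero mode, so it splits off as a
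Heisenberg tensor factor and leaves the situation above.
The condition (iii) cannot just be omitted: one may extend the affine-Virasoro algebra by mutually commuting fields
of the prescribed weights.
\end{rem}

In this section we define $\W_m(k,c)$ and prove the statement on quotients.
That $\W_m(k,c)$ is conformal and satisfies (i)--(iv) is shown in Subsection~\ref{existence}.

\subsection{The initial relations}

Consider a vertex algebra $V$ over $R$, elements $a,b\in R$ and linear maps $J:\g\to V_1$, $U:\g\to V_2$.
We shall impose the following relations.
\begin{enumerate}
\item[(R1)] $[J^x{}_\lambda J^y]=J^{[x,y]}+k\lambda(x,y)\vac$ and $[J^x{}_\lambda U^y]=U^{[x,y]}$.
\item[(R2)] $U^x_{(3)}U^y=a(x,y)\vac$ and $U^x_{(2)}U^y=\frac akJ^{[x,y]}$.
\item[(R3)] $\pi(U^x_{(1)}U^y)=bU^{x\circ y}+(x,y)Z_2$, where $Z_2:=\frac1{m^2-1}\sum_i\pi(U^{x_i}_{(1)}U^{x^i})$.
\item[(R4)] $\sum_l\pi(U^{y_l}_{(0)}U^{w_l})=0$ if $\sum_ly_l\otimes w_l$ is skew-symmetric and $\sum_l[y_l,w_l]=0$.
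\end{enumerate}
Put $Y_0:=J$, $Y_1:=U$ and, for $n\ge2$,
\[
Y_n^x:=\frac1{2m}\sum_iU^{[x,x_i]}_{(0)}Y_{n-1}^{x^i},\qquad Z_{n+1}:=\frac1{m^2-1}\sum_iU^{x_i}_{(1)}Y_n^{x^i}.
\]
The weights of $Y_n$ and $Z_n$ are $n+1$ and $n$. For $m=2$, the relation (R4) is empty and $b$ does not occur in (R3).
In this case only, we add the following.
\begin{enumerate}
\item[(R5)] $[Z_2{}_\lambda U^x]=b(\p-L^\g_{-1}+\eta\lambda)U^x$.
\item[(R6)] $\pi S=0$, where $S:=U^e_{(0)}Y_2^e$.
\end{enumerate}
Note that (R1) implies
\begin{equation}\label{ward}
J^w_{(j)}(U^x_{(n)}U^y)=U^{[w,x]}_{(n+j)}U^y,\quad j\ge1.
\end{equation}

\begin{prop}\label{initial}
Let $V$ satisfy {\rm (i)} and {\rm (ii)}, with conformal vector $L$ of central charge $c$, and put $T:=L-L^\g$.
Then $V_0,\dots,V_3$ lie in the submodule generated by the primary vectors of small type.
The primary vectors of weight two form a module $U(\g)\oplus\CC T\cong\gl_m$.
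For suitable $a,b\in\CC$, the relations {\rm (R1)--(R4)} hold, and so does {\rm (R5)} if $m=2$. Moreover,
\begin{equation}\label{beta}
Z_2=\beta T,\qquad \beta c'=2\eta a
\end{equation}
for some $\beta\in\CC$.
\end{prop}
\begin{pf}
One has $V_1\subset D$ and $C_1(V)_2=D_2$. By Lemma~\ref{proj}, $V_2=D_2\oplus\pi V_2$, and $\pi V_2\cong\gl_m$ is the space
of primary vectors. Let $U$ be an isomorphism from $\g$ onto its adjoint part. Then (R1) holds.
The vector $T$ commutes with the currents and $T_{(1)}U^x=\eta U^x\ne0$, so $T$ spans the trivial part and $Z_2=\beta T$.
Since $C_1(V)_3\subset D_3+\p\pi V_2$, the module $V_3/D_3$ has only small constituents.
Lemma~\ref{proj} now gives the first claim and (R4).

The first half of (R2) holds by invariance. The second half follows from \eqref{ward}, as $V_1$ has no non-zero primary vector.
The skew-symmetric part of $U^x_{(1)}U^y$ lies in $\p V_1\subset D$, and this gives (R3).
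The vectors $T_{(2)}U^x$ and $T_{(3)}U^x$ are primary, of adjoint type and of weight $\le1$, so they vanish. Hence
\begin{equation}\label{TU}
[T{}_\lambda U^x]=(\p-L^\g_{-1}+\eta\lambda)U^x,
\end{equation}
and (R5) holds for $m=2$ with $b=\beta$.

As $\g$ has no invariant functional, $L_1V_1=0$. So $V$ has an invariant bilinear form with $\langle\vac,\vac\rangle=1$ \cite{li:1}.
The vectors $U^x$ are quasi-primary, and $T$ is orthogonal to $D$ and to $U(\g)$. Therefore
\[
(x,y)\frac{\beta c'}2=\langle T,U^x_{(1)}U^y\rangle=\langle U^x_{(1)}T,U^y\rangle=\eta a(x,y).
\]
\qed
\end{pf}

\subsection{Reconstruction of the toroidal brackets}

The letters $r,s,t$ denote monomials of $\A$. Let $\mathfrak l$ be a complex Lie algebra. Suppose that we are given linear maps
$\g\to\mathfrak l$, $x\mapsto x(r)$, for $\deg r\le2$, which are equivariant in the sense that $[x(1),y(r)]=[x,y](r)$.
We call a pair $(r,s)$ {\it regular} if
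\begin{equation}\label{regular}
[x(r),y(s)]=[x,y](rs)+(x,y)\varphi(r,s),\quad x,y\in\g,
\end{equation}
for an element $\varphi(r,s)\in\mathfrak l$ commuting with $\g(1)$.

\begin{prop}\label{lie}
Assume that the pairs of degrees $(0,0)$, $(0,1)$ and $(1,1)$ are regular, with $\varphi=0$ in degrees $(0,1)$.
If $m=2$, assume also that
\begin{enumerate}
\item[{\rm (a)}] $[\varphi(r,s),x(t)]=0$ whenever $r,s,t$ have degree one,
\item[{\rm (b)}] $[e(u),e(s)]=0$ whenever $s$ has degree two.
\end{enumerate}
Then equivariant maps $x\mapsto x(r)$ can be defined for all $r$ in such a way that every pair is regular.
The elements $\varphi(r,s)$ commute with all $x(t)$, and $\varphi$ factors through $\Omega^1_\A/d\A$.
\end{prop}

We use induction on $p=\deg rs$. First suppose that all pairs with $\deg rs\le p$ are regular.
The Jacobi identity for $h(r),h(s),e_\alpha(t)$, with $h$ diagonal and $e_\alpha$ a root vector, and then the Jacobi identity
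for general elements, give
\begin{equation}\label{central}
[\varphi(r,s),x(t)]=0,\qquad \varphi(rs,t)+\varphi(st,r)+\varphi(tr,s)=0
\end{equation}
for $\deg rst\le p$. So the last sentence of Proposition~\ref{lie} follows from the first conclusion.
The induction step is divided into three lemmas. In each of them, all pairs with $\deg rs<p$ are assumed to be regular.

\begin{lem}[Step 1]\label{step1}
Let $m\ge3$ and $p\ge3$. One can define $x(r)$ for $\deg r=p$ so that all pairs of positive degrees with $\deg rs=p$ are regular.
\end{lem}
\begin{pf}
All monomials in this proof have positive degree. Let $\alpha,\alpha'$ be roots such that $\alpha+\alpha'$ is neither a root nor zero.
We claim that $[e_\alpha(r),e_{\alpha'}(s)]=0$. We may assume $s=s's''$. If $\alpha\ne\alpha'$, choose a diagonal $h$ with
$\alpha(h)=0$ and $\alpha'(h)=1$, so that $e_{\alpha'}(s)=[h(s'),e_{\alpha'}(s'')]$.
If $e_\alpha=e_{\alpha'}=e_{ij}$, write $e_{ij}(s)=[e_{il}(s'),e_{lj}(s'')]$ with $l\ne i,j$.
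In both cases $e_\alpha(r)$ commutes with the two factors, which proves the claim.

It follows that the image of $x\otimes y\mapsto[x(r),y(s)]$ has only small constituents. By skew-symmetry,
\[
[x(r),y(s)]=B_{r,s}((xy)_0)-B_{s,r}((yx)_0)+(x,y)\varphi(r,s),
\]
where $(\ )_0$ is the traceless part and the $B_{r,s}:\g\to\mathfrak l$ are equivariant.
Let $\deg rst=p$ and $h={\rm diag}(h_1,\dots,h_m)\in\g$. The Jacobi identity for $h(r),e_{12}(s),e_{23}(t)$ gives
\[
h_1B_{r,st}-h_3B_{st,r}=(h_1-h_2)B_{rs,t}+(h_2-h_3)B_{s,rt}.
\]
Write $B'_r:=B_{r,st}$ and $B''_r:=B_{st,r}$, and similarly for $s$ and $t$.
Taking $h=e_{11}-e_{22}$ and $h=e_{22}-e_{33}$, one has
\[
B'_r+B'_s=2B''_t,\qquad B''_r+B''_t=2B'_s,
\]
and the same equations with $r,s,t$ permuted. Thus $B'_r-B'_t=-2(B''_r-B''_t)=4(B'_r-B'_t)$, and all six maps coincide.
Hence $B_{r,s}=B_{u,rs/u}$ for every pair under consideration. We put $x(r):=B_{u,r/u}(x)$.
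\qed
\end{pf}

\begin{lem}[Step 2]
The conclusion of Lemma~\ref{step1} also holds for $m=2$ and $p\ge3$.
\end{lem}
\begin{pf}
Again all monomials have positive degree. Put $E(r,s):=[e(r),e(s)]$ for $\deg rs=p$.
The Jacobi identity for $h(r),e(s),e(t)$ shows that $E(rs,t)$ is symmetric in $r,s,t$. If $p=3$, then $E=0$ by (b).
If $p\ge4$, then $E(r_1r_2,r_3r_4)=E(r_1r_2r_3,r_4)$ is symmetric in $r_1,\dots,r_4$.
As $E$ is skew-symmetric, $E=0$ in this case too. So there is no spin two component, and
\[
[x(r),y(s)]=B_{r,s}([x,y])+(x,y)\varphi(r,s),\qquad B_{r,s}=B_{s,r}.
\]
For $\deg rst=p$, the Jacobi identity for $h(r),h(s),e(t)$ reads
\begin{equation}\label{hhe}
[\varphi(r,s),e(t)]=2(B_{r,st}-B_{s,rt})(e).
\end{equation}
The left side vanishes for $p=3$ by (a). It also vanishes if $\deg t\ge2$, since $e(t)$ is then an iterated bracket of elements
of degree one, and these commute with $\varphi(r,s)$ by \eqref{central}.
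Hence $B_{r,s}=B_{u,rs/u}$, except possibly when $p=4$ and $\deg r=\deg s=2$.

For the remaining case, fix $n$ and put $B:=B_{u,u^3z^n}$ and $B_l:=B_{u^2z^l,u^2z^{n-l}}$.
By \eqref{central}, $2\varphi(u,u^2z^l)+\varphi(uz^l,u^2)=0$.
Bracketing with $e(uz^{n-l})$ and using \eqref{hhe}, one has $2B_l+B_0=3B$ for all $l$. Thus $B_l=B$.
We again put $x(r):=B_{u,r/u}(x)$.
\qed
\end{pf}

\begin{lem}[Step 3]
Let $p\ge2$, and suppose that the pairs of positive degrees with $\deg rs=p$ are regular. Then so are the pairs of degrees $(0,p)$.
\end{lem}
\begin{pf}
Let $\deg r=0$ and $s=us'$. For a root $\alpha$, choose a diagonal $h$ with $\alpha(h)=1$, so that $e_\alpha(s)=[h(u),e_\alpha(s')]$.
Let $x$ be a weight vector whose weight is not $-\alpha$. Since $\varphi(r,u)=0$, one has
\[
[x(r),e_\alpha(s)]=\big[[x,h](ru),e_\alpha(s')\big]+\big[h(u),[x,e_\alpha](rs')\big]=[x,e_\alpha](rs).
\]
So the equivariant map $x\otimes y\mapsto[x(r),y(s)]-[x,y](rs)$ kills every $x\otimes e_\alpha$ of non-zero weight.
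Letting $e_{\alpha'}$ act on $e_\alpha\otimes e_{-\alpha'}$ for $\alpha'\ne\alpha$, we see that it kills
$e_\alpha\otimes h$ for all diagonal $h$. Its image therefore has only the weight zero, and it has the form $(x,y)\varphi(r,s)$.
\qed
\end{pf}
Proposition~\ref{lie} is proved.

\subsection{Reconstruction of all operator products}

In this subsection $V$ is a vertex algebra over $R$ which is generated by $J,U$ and satisfies (R1)--(R4), and also (R5) if $m=2$.
Let $F_p$ be the span of the vectors obtained from $\vac$ by applying modes of $J$ and at most $p$ modes of $U$.
These are submodules, and all products of $F_p$ with $F_{p'}$ lie in $F_{p+p'}$.
Thus $\gr V:=\bigoplus_pF_p/F_{p-1}$ is a vertex algebra. We denote the classes of $Y_n^x$ and $Z_n$ in $F_n/F_{n-1}$ by the same letters.

\begin{lem}\label{degtwo}
In $\gr V$ one has $[U^x{}_\lambda U^y]=Y_2^{[x,y]}+(x,y)\left(\lambda+\frac\p2\right)Z_2$.
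\end{lem}
\begin{pf}
By (R2), \eqref{ward} and Lemma~\ref{proj}~(b), one has $U^x_{(1)}U^y-\pi(U^x_{(1)}U^y)\in F_0$.
So (R3) gives the coefficient of $\lambda$, and $J^\g_{(j)}Z_2\subset F_0$ for $j\ge1$.
The symmetric part of $U^x_{(0)}U^y$ is then given by skew-symmetry.

Let $v=\sum_lU^{y_l}_{(0)}U^{w_l}$ be as in (R4), and let $M$ be the submodule generated by $F_1$ and $Z_2$.
By \eqref{ward} and Lemma~\ref{proj}~(b), $v=v-\pi v$ lies in $M_3\subset F_1+R\,J^\g_{(-1)}Z_2$.
Since $v$ has no adjoint component, $v\in F_1$. Hence the skew-symmetric part of $U^x_{(0)}U^y$ in $\gr V$ factors through
$[x,y]$, and it equals $Y_2^{[x,y]}$ by the definition of $Y_2$.
\qed
\end{pf}

By a {\it monomial} of $V$ we mean an ordered product of negative modes of the $Y_n^{x_i}$ $(n\ge0)$ and the $Z_n$ $(n\ge2)$,
applied to $\vac$. Its {\it degree} is the sum of the indices $n$.
The number of monomials of weight $d$ is the coefficient of $q^d$ in (iv).

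\begin{prop}\label{span}
If $m=2$, assume that $S\in F_2$. Then the $Z_n$ are central in $\gr V$ and, with $Z_1:=0$,
\begin{equation}\label{toroidal}
[Y_n^x{}_\lambda Y_l^y]=Y_{n+l}^{[x,y]}+(x,y)\Big(\lambda+\frac{n\,\p}{n+l}\Big)Z_{n+l},\quad n+l\ge1,
\end{equation}
in $\gr V$. The monomials span $\gr V$ and $V$.
\end{prop}
\begin{pf}
Apply Proposition~\ref{lie} to $\mathfrak l={\rm End}(\gr V)$ and $x(u^nz^j):=(Y_n^x)_{(j)}$, $n\le2$.
Its hypotheses follow from (R1) and Lemma~\ref{degtwo}. For $m=2$, the hypothesis (a) follows from (R5), and (b) from $S\in F_2$.

By the commutator formula and induction on $n$, one has $(Y_n^x)_{(j)}=x(u^nz^j)$ for all $n$. Likewise
\[
(Z_n)_{(j)}=\varphi(uz,u^{n-1}z^j)-\varphi(u,u^{n-1}z^{j+1}),
\]
which is the image of $u^nz^jdz$. Now \eqref{regular} and \eqref{kahler} give \eqref{toroidal}.
So the identity and the modes of the $Y_n$ and $Z_n$ span a Lie algebra over $R$, and $\gr V$ is generated from $\vac$ by its action.
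By the Poincar\'e--Birkhoff--Witt theorem the monomials span $\gr V$, and by induction on $p$ they span $V$.
\qed
\end{pf}

\subsection{The case $m=2$}

For $m=2$ the relation (R6) is not a formal consequence of the field content, because $V_4$ may contain a primary vector of spin two.
We derive it from the Jacobi identities. A subscript ``ad'' denotes the adjoint isotypic component.

\begin{lem}\label{parity}
Let $m=2$, and let $V$ be generated by $J,U$ and satisfy {\rm (R1)--(R5)}. Then
\begin{gather}
S-\pi S\in F_1,\label{Sone}\\
U^e_{(0)}Z_3-\tfrac12\p(U^e_{(1)}Z_3)\equiv(U^f_{(1)}S)_\ad\mod F_2.\label{Stwo}
\end{gather}
\end{lem}
\begin{pf}
Let $G_p\subset F_p$ be spanned by the vectors built with $p,p-2,p-4,\dots$ modes of $U$.
Then $G:=\bigoplus_pG_p/G_{p-2}$ is a vertex algebra.
Since $x\circ y=0$ and $\Lambda^2\g\cong\g$, the formula of Lemma~\ref{degtwo} holds in $G$.
By (R5), $Z_2$ commutes with $U$ and $Y_2$ in $G$.

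Put $\Gamma_\lambda(x,y):=[U^x{}_\lambda Y_2^y]\in G[\lambda]$. The Jacobi identity for $U^x,U^y,U^w$ is
\[
\Gamma_\lambda(x,[y,w])+\Gamma_\mu(y,[w,x])+\Gamma_{-\lambda-\mu-\p}(w,[x,y])=0.
\]
The choices $(x,y,w)=(e,e,h)$ and $(h,h,e)$ show that the components of spin two and spin one do not depend on $\lambda$.
The invariant component $(x,y)\kappa(\lambda)$ satisfies $\kappa(\lambda)+\kappa(\mu)+\kappa(-\lambda-\mu-\p)=0$.
Differentiating in $\lambda$ and $\mu$ shows that $\kappa$ is linear, and then $3\kappa(0)=\p\kappa'(0)$. Hence, in $G$,
\begin{equation}\label{degthree}
[U^x{}_\lambda Y_2^y]=\sigma(x,y)+Y_3^{[x,y]}+(x,y)\left(\lambda+\tfrac\p3\right)Z_3,
\end{equation}
where $\sigma$ is symmetric and traceless, and $\sigma(e,e)$ is the class of $S$.

For $j\ge1$ one has $J^w_{(j)}S=U^{[w,e]}_{(j)}Y_2^e+U^e_{(0)}J^w_{(j)}Y_2^e$ in $V$.
The first term is in $G_1$ by \eqref{degthree}, as $([w,e],e)=0$.
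The second is in $G_1$ by (R5), since $J^w_{(j)}Y_2^e\in RZ_2+G_0$ by \eqref{ward}.
Lemma~\ref{proj}~(b) gives \eqref{Sone}.

Next, define polynomials $\Phi_0,\dots,\Phi_3$ in $\lambda$ with coefficients in ${\rm Hom}_\g(\g,G)$ by
\begin{gather*}
[U^x{}_\lambda Z_3]=\Phi_0(\lambda)x,\qquad
[U^x{}_\lambda\sigma(y,w)]_\ad=\Phi_1(\lambda)\left((x,y)w+(x,w)y-\tfrac23(y,w)x\right),\\
[U^x{}_\lambda Y_3^y]_\ad=\Phi_2(\lambda)[x,y],\qquad [Y_2^x{}_\lambda Y_2^y]_\ad=\Phi_3(\lambda)[x,y].
\end{gather*}
Take the adjoint component of the Jacobi identity for $U^x,U^y,Y_2^w$, using \eqref{degthree} and $[x,[y,w]]=2(x,y)w-2(x,w)y$.
The three maps $(x,y)w$, $(x,w)y$, $(y,w)x$ are linearly independent. The coefficients of the first and the third give
\begin{gather*}
\Phi_1(\lambda)+2\Phi_2(\lambda)=\Phi_1(\mu)+2\Phi_2(\mu),\\
-\tfrac23\Phi_1(\lambda)+\left(\mu+\tfrac{\lambda+\p}3\right)\Phi_0(\lambda)-\Phi_1(\mu)+2\Phi_2(\mu)=2\Phi_3(\lambda+\mu).
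\end{gather*}
The first equation says $2\Phi_2'=-\Phi_1'$. Applying $\p_\lambda-\p_\mu$ to the second at $\lambda=\mu=0$, one has
$\Phi_0(0)-\frac12\p\Phi_0'(0)=2\Phi_1'(0)$. Its value on $e$ is \eqref{Stwo}.
\qed
\end{pf}

\begin{prop}\label{Rsix}
Let $m=2$, and let $V$ be a conformal vertex algebra which satisfies {\rm (i)}, {\rm (ii)}, {\rm (iii)}, and {\rm (iv)} modulo $q^5$.
Then {\rm (R6)} holds.
\end{prop}
\begin{pf}
Modulo $D_4+\p V_3$, the space $C_1(V)_4$ is spanned by normally ordered products of two primary vectors of weight two.
By (ii) and Proposition~\ref{initial}, the spin two part of $V_4/D_4$ is therefore generated by $U^e_{(-1)}U^e$.
So $\pi S=\varepsilon Q$ for some $\varepsilon\in\CC$, where $Q:=\pi(U^e_{(-1)}U^e)\in F_2$.
By \eqref{Sone}, $S\equiv\varepsilon Q$ modulo $F_1$, and Proposition~\ref{span} applies.
By (iv), the monomials of weight $\le4$ are linearly independent in $\gr V$.
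Among them, those of degree four are $Z_4$ and $Z_2{}_{(-1)}Z_2$, and the only one of weight $\le3$ and degree $\ge3$ is $Z_3$.

We first show that
\begin{equation}\label{vanish}
U^f_{(1)}U^f_{(1)}S\in F_3.
\end{equation}
Put $X^x:=Z_3{}_{(0)}U^x$. The vectors $U^x_{(n)}Z_3$ with $n\ge1$ have adjoint type and weight $\le3$, so they lie in $F_2$.
Skew-symmetry and \eqref{Stwo} give $X^e\equiv-(U^f_{(1)}S)_\ad$ modulo $F_2$. In particular $X^x\in F_3$.
Since $\g$ acts trivially on the weight four part of $F_4/F_3$, the components of $U^f_{(1)}S$ of spin $\ge2$ are mapped into $F_3$
by $U^f_{(1)}$. For the same reason, $U^x_{(1)}X^y$ is symmetric in $x,y$ modulo $F_3$, and it is congruent to $X^y_{(1)}U^x$
by skew-symmetry. As $Z_3{}_{(0)}$ is a derivation, one has
\[
-2U^f_{(1)}U^f_{(1)}S\equiv2U^f_{(1)}X^e\equiv Z_3{}_{(0)}(U^f_{(1)}U^e)\equiv Z_3{}_{(0)}Z_2\mod F_3.
\]
The modes of $Z_2$ commute with the currents, so they preserve each $F_p$ by (R5).
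Hence $Z_3{}_{(0)}Z_2\in F_3$ by skew-symmetry, and \eqref{vanish} follows.

Now we compute in $\gr V$ by means of \eqref{toroidal}. By Lemma~\ref{proj}~(a), the class of $Q$ has the form
\[
Q=U^e_{(-1)}U^e+\alpha_1J^e_{(-1)}Y_2^e+\alpha_2J^e_{(-1)}J^e_{(-1)}Z_2.
\]
The coefficient of $Y_2^e$ in $J^f_{(1)}Q=0$ is $-2+(k-2)\alpha_1$, so $\alpha_1=2/(k-2)$.
Modulo monomials containing $Z_2$, one has
\[
U^f_{(1)}Q\equiv-2(1+\alpha_1)Y_3^e+\alpha_1J^e_{(-1)}Z_3,\qquad
U^f_{(1)}U^f_{(1)}Q\equiv-\frac{2k}{k-2}Z_4\ne0.
\]
Comparing with \eqref{vanish}, we obtain $\varepsilon=0$.
\qed
\end{pf}

\subsection{The central charge determines the parameters}

Let $\W$ be the graded vertex algebra over $\CC[a,b]$ defined by the generators $J,U$ and the relations (R1)--(R4),
together with (R5) and (R6) if $m=2$. It is a quotient of a free vertex algebra with bounded order of locality \cite{r:1}.
By Proposition~\ref{span}, and by \eqref{Sone} when $m=2$, it is spanned by the monomials.
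In particular, $Z_2$ is primary and commutes with the currents, and Lemma~\ref{proj}~(c) applies for $d\le3$.

The relations are homogeneous for the {\it scaling degree}, in which $J,U,a$ have degrees $0,1,2$, and $b$ has degree $1$
for $m\ge3$ and degree $2$ for $m=2$.

\begin{lem}\label{gamma}
In $\W$ one has $Z_2{}_{(1)}U^x=\gamma U^x$, where $\gamma=\eta b$ for $m=2$ and
\[
\gamma=p_0a+\frac{2(2k+m)}{mk}b^2
\]
for $m\ge3$. Here $p_0\in\CC$ depends only on $m$ and $k$.
\end{lem}
\begin{pf}
For $m=2$ this is part of (R5). Let $m\ge3$ and work in $\W/a\W$. There $U^x_{(1)}U^y$ is primary, so it equals $bU^{x\circ y}+(x,y)Z_2$.
Take $x=e_{13}$ and $y=e_{12}$. Then $U^x_{(1)}U^y=0$, and we claim that
\[
U^x_{(0)}U^y=-\frac bk\left(J^x_{(-1)}U^y-J^y_{(-1)}U^x\right).
\]
Indeed, $J^w_{(1)}$ maps both sides to $b\big((w,y)U^x-(w,x)U^y\big)$, and the higher modes kill both.
So the difference is primary. It is also killed by $\pi$, by (R4) and Lemma~\ref{proj}~(c), and hence it is zero.

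Apply $[U^x_{(1)},U^y_{(1)}]=(U^x_{(0)}U^y)_{(2)}$ to $U^w$ with $w=e_{31}$. One has
\[
x\circ(y\circ w)=y,\qquad y\circ(x\circ w)=\left(1-\tfrac4m\right)y,\qquad y\circ[x,w]=y=-x\circ[y,w].
\]
Also $U^y_{(1)}Z_2=Z_2{}_{(1)}U^y$, since the higher products vanish as in \eqref{TU}. The result is
\[
\frac4mb^2U^y-Z_2{}_{(1)}U^y=-\frac2kb^2U^y.
\]
Thus, in $\W$, the primary vector $Z_2{}_{(1)}U^y-(\frac4m+\frac2k)b^2U^y$ equals $av$ for some $v$ of weight two, adjoint type and
scaling degree one. It also equals $a\pi v$, and $\pi v\in\CC U^y$. The general case follows by equivariance.
\qed
\end{pf}

\begin{defn}
Let $\W_m(k,c)$ be the specialization of $\W$ at a point $(a,b)\in\CC^2$ with $a=c'/(2\eta)$ and $\gamma=\eta$.
\end{defn}
Such a point exists since $2k+m\ne0$. For $m=2$ it is unique. For $m\ge3$ it is unique up to the sign of $b$,
and the two choices are identified by $U\mapsto-U$.

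Now let $V$ be as in the last sentence of Theorem~\ref{main}.
By Proposition~\ref{initial} and Proposition~\ref{Rsix}, it is a quotient of a specialization of $\W$.
Then $Z_2$ spans the invariant primary vectors of weight two, so $\beta\ne0$ in \eqref{beta}. Rescale $U$ so that $\beta=1$.
By \eqref{beta}, \eqref{TU} and Lemma~\ref{gamma}, one has $a=c'/(2\eta)$ and $\gamma=\eta$.
So $V$ is a quotient of $\W_m(k,c)$, and $L^\g+Z_2$ is mapped to $L$.
If $V$ satisfies (iv), the quotient map is an isomorphism, because the monomials span $\W_m(k,c)$.
This proves the uniqueness part of Theorem~\ref{main}.

\section{Rectangular $\W$-Algebras}

Let $N\ge2$ with $k+mN\ne0$, and put $\kappa:=k/N-m(N-1)$, so that $\kappa+mN\ne0$.
Let $W_N$ be the universal $\W$-algebra of $\sla_{mN}$ at level $\kappa$ for the nilpotent element with $m$ Jordan blocks of size $N$.
The corresponding algebra $\widetilde W_N$ for $\gl_{mN}$ is the tensor product of $W_N$ with a Heisenberg algebra of rank one.
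We use the following known results.

\begin{prop}\label{known}
\begin{enumerate}
\item[{\rm (a)}] {\rm (\cite{kw:1,am:1})} $\widetilde W_N$ is freely generated by fields $W^{(r)}(x)$ of weight $r$, for $1\le r\le N$,
which are linear and equivariant in $x\in\gl_m$. The currents $W^{(1)}(\g)$ have level $k$.
The algebra $W_N$ is conformal of central charge
\[
c_N=\frac{m(1-k^2)N^2}{mN+k}+mk-1.
\]
\item[{\rm (b)}] {\rm (\cite{u:1})} If $k\ne0$, then $\widetilde W_N$ is generated by the $W^{(1)}(x)$ and $W^{(2)}(x)$.
\item[{\rm (c)}] {\rm (\cite[Section 3.1]{ep:1}, \cite[Section 4]{u:1})} For $x,y\in\g$, one has
\[
W^{(2)}(x)_{(1)}W^{(2)}(y)\equiv-\frac kNW^{(2)}(xy+yx)
\]
modulo the subalgebra generated by the fields of weight one.
\item[{\rm (d)}] {\rm (\cite[Section 3]{cl:1})} $W_N$ is simple for all but countably many $\kappa$.
\end{enumerate}
\end{prop}

\begin{thm}\label{rect}
The algebra $W_N$ satisfies the conditions {\rm (i)}, {\rm (ii)} and {\rm (iii)} of Theorem~\ref{main}, and it satisfies {\rm (iv)}
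modulo $q^{N+1}$. Hence it is a quotient of $\W_m(k,c_N)$, where we assume $N\ge4$ if $m=2$.
\end{thm}

\subsection{Conditions (i), (ii) and (iv)}
These follow from Proposition~\ref{known}~(a) after removing the Heisenberg factor.

\subsection{Condition (iii)}
By Proposition~\ref{known}~(b), $W_N$ is generated by its vectors of weight $\le2$.
In view of Proposition~\ref{initial}, it is enough to show the following.

\begin{lem}\label{nonzero}
In $W_N$ one has $Z_2\ne0$.
\end{lem}
\begin{pf}
Let $\widetilde V\subset\widetilde W_N$ be the subalgebra generated by the fields of weight one.
We may normalize $U$ so that $U^x\equiv W^{(2)}(x)$ modulo $\widetilde V_2$.
The space $M:=\widetilde V_2+W^{(2)}(\g)$ is the weight two part of the $\widetilde V$-module generated by $\vac$ and $W^{(2)}(\g)$.
So it contains $v_{(1)}v'$ and $v'_{(1)}v$ for all $v\in\widetilde V_2$ and $v'\in M$. By Proposition~\ref{known}~(c),
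\[
(x,y)Z_2\equiv U^x_{(1)}U^y\equiv-\frac{2k}{mN}(x,y)W^{(2)}(1)\mod M,
\]
and $W^{(2)}(1)\notin M$.
\qed
\end{pf}
This proves Theorem~\ref{rect}.

\subsection{Existence of $\W_m(k,c)$}\label{existence}

\begin{prop}\label{free}
The monomials form a basis of $\W$ over $\CC[a,b]$. A vector of $\W$ is zero if it is killed by all homomorphisms $\W\to W_N$,
$N\ge4$, given by the choices of $U$ in Proposition~\ref{initial}.
\end{prop}
\begin{pf}
Fix a weight $d$ and let $N\ge\max(d,4)$. The choices of $U$ in $W_N$ give the points of an orbit $O_N\subset\CC^2$ of the
scaling action of $\CC^*$. At each point of $O_N$, the monomials of weight $d$ are mapped to a basis of $(W_N)_d$,
because they span it and their number is its dimension.
On $O_N$ one has $\gamma=\beta\eta\ne0$ by Lemma~\ref{nonzero}, and $a/\gamma=c_N'/(2\eta^2)$ by \eqref{beta}.
Since $k^2\ne1$, the central charge $c_N$ takes infinitely many values. So the $O_N$ include infinitely many distinct curves,
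and their union is Zariski dense. If a linear combination of monomials of weight $d$ is killed by all these homomorphisms,
its coefficients vanish on this union and hence are zero.
\qed
\end{pf}

In each $W_N$ one has $\eta Z_2=\gamma T$. By \eqref{beta}, \eqref{TU} and Proposition~\ref{free}, the identities
\[
\eta\,[Z_2{}_\lambda U^x]=\gamma(\p-L^\g_{-1}+\eta\lambda)U^x,\qquad Z_2{}_{(3)}Z_2=\gamma a\vac
\]
hold in $\W$. Put $L:=L^\g+Z_2\in\W_m(k,c)$. Then $L_{(0)}$ and $L_{(1)}$ agree with $\p$ and the weight operator on $J$ and $U$,
and therefore everywhere. The vector $L_{(2)}L$ is invariant of weight one, so it is zero.
Finally, $L_{(3)}L=\frac c2\vac$ since $2\eta a=c'$. Thus $L$ is a conformal vector of central charge $c$.
The conditions (i)--(iv) follow from Proposition~\ref{free}, and the proof of Theorem~\ref{main} is complete.

\subsection{Simple algebras}

\begin{thm}\label{generic}
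For each $k$ outside a countable set and all but countably many $c$, the algebra $\W_m(k,c)$ is simple.
If $m\ge3$, it is then the only simple conformal vertex algebra of central charge $c$ with {\rm (i)} and {\rm (ii)}.
\end{thm}
\begin{pf}
By Proposition~\ref{known}~(d), all $W_N$ are defined and simple for $k$ outside a countable set. Fix such a $k$ and a weight $d$.
The products of modes of $J$ and $U$ which map $\W_d$ to $\W_0$ give a matrix over $\CC[a,b]$, with columns indexed by the monomials
of weight $d$. On $O_N$ with $N\ge\max(d,4)$ its columns are independent, since $W_N$ is simple.
So some maximal minor $\delta_d$ is non-zero. It is homogeneous for the scaling degree, so it vanishes on only finitely many orbits.
As $a/\gamma$ is constant on orbits, $\delta_d$ vanishes at the parameters of $\W_m(k,c)$ for only finitely many $c$.
If no $\delta_d$ vanishes, every non-zero ideal contains $\vac$, and $\W_m(k,c)$ is simple.

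Let $m\ge3$, and let $V$ be simple with (i) and (ii). Its invariant form is non-degenerate and $U(\g)$ is orthogonal to $D_2+\CC T$.
Hence $a\ne0$, and $\beta\ne0$ by \eqref{beta}. After rescaling $U$, the subalgebra generated by $J$ and $U$ is a non-zero
quotient of $\W_m(k,c)$, so it is isomorphic to $\W_m(k,c)$. It is all of $V$, since $\dim V_d\le\dim\W_m(k,c)_d$ for all $d$.
\qed
\end{pf}

\begin{cor}\label{duality}
Let $N,N'\ge2$ be distinct, with $N,N'\ge4$ if $m=2$, and suppose that $NN'/(N+N')\notin\{2,\frac32,\frac43,\frac54\}$.
Then the simple rectangular $\W$-algebras with $m$ blocks of $\sla_{mN}$ and of $\sla_{mN'}$ at the levels
\[
\kappa=-mN+\frac{mN}{N+N'},\qquad\kappa'=-mN'+\frac{mN'}{N+N'}
\]
are isomorphic.
\end{cor}
\begin{pf}
Both algebras have affine level $k=-mNN'/(N+N')$. One has $k+m<0$, so $k\notin\Sigma_m$ by the assumption.
Both have central charge $c=(1-k^2)(N+N')+mk-1$.
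By Theorem~\ref{rect}, each of them is the unique simple quotient of $\W_m(k,c)$.
\qed
\end{pf}

\end{document}
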